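# Minimal local systems without finite type hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Tato, Halperin and Tanré, and Kuribayashi in the diffeological setting, classified fibrewise rational homotopy types by minimal local systems, provided that the universal cover has finite type. We remove this hypothesis and also recover all mapping spaces. More generally, we give minimal models, unique up to isomorphism, for all fibrations with locally nilpotent rational fibres over any base. The models are local systems of pro-algebras. We show that the usual local system of differential forms cannot do this, even for finite 3-complexes with fundamental group $\mathbb Z^2$.

## 1. Introduction

### Previous results

A space or diffeological space is *fibrewise rational* if its homotopy groups $\pi_n$, $n\ge2$, are $\mathbb Q$-vector spaces. The fundamental group is arbitrary.

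Gómez-Tato, Halperin and Tanré [GHT] proved that the homotopy category of minimal local systems is equivalent to that of pointed connected fibrewise rational spaces *whose universal cover has finite rational type*. In their algebraic category, homotopy equivalences are isomorphisms. Kuribayashi's main theorem [Ku, Theorem 1.2] is the corresponding equivalence for diffeological spaces, under the same hypothesis. His Theorem 1.1 treats nilpotent rational spaces of finite type. The hypothesis on the universal cover is restrictive: it excludes $S^1\vee S^2$ and the closed manifold $(S^1\times S^3)\#(S^2\times S^2)$.

The following results need no finite type hypothesis.

- Lie models exist for simply connected rational spaces (Quillen [Q]) and for nilpotent ones (Félix–Fuentes–Murillo [FFM]). Moreno Fernández and Stonek [MS] extend the latter to diagrams over orbit categories.
- For nilpotent spaces, the idea of repairing Sullivan's duality with topologies or pro-objects goes back to Unsöld [U] and Golasiński [Go].
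- Rivera, Wierstra and Zeinalian [RWZ] show that the simplicial coalgebra of chains determines the fibrewise rational homotopy type.

For unpointed Lie models see also [BZ, Fr]. Any higher-categorical model of unpointed fibres formally describes fibrations as homotopy coherent diagrams. It does not by itself give strict models that are unique up to isomorphism, which is the point of [GHT, Ku].

### New results

A *pro-minimal algebra* $\Lambda_V$ is an inverse system of finite type minimal Sullivan algebras $\wedge U^*$, indexed by subspaces $U$ of a graded vector space $V$. A *pro-minimal local system* $E$ on a simplicial set $K$ is, over each simplex, the tensor product of such an algebra with the polynomial forms. It is *1-connected* if $V_1=0$. It has a realization $\langle E\rangle\to K$. Precise definitions are in §2.

Define $\widehat{\mathcal M}$ as in [Ku], but with these objects:

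- An object is a group $\pi$ with a 1-connected pro-minimal local system $E$ on the nerve $B\pi$.
- A morphism $(\pi,E)\to(\pi',E')$ is a homomorphism $u:\pi\to\pi'$ with a morphism $u^*E'\to E$.
- Two morphisms are homotopic if they have the same $u$ and are the two ends of a morphism $u^*E'\to E\otimes\wedge(t,dt)$.

**Theorem A.**

1. Realization is an equivalence from $\mathrm{Ho}(\widehat{\mathcal M})$ to the homotopy category of **all** pointed connected fibrewise rational diffeological spaces. Homotopy equivalences in $\widehat{\mathcal M}$ are isomorphisms. On objects of finite type this is the equivalence of [Ku, Theorem 1.2].
2. With groupoids in place of groups, these objects form a simplicial category. It is equivalent to the $\infty$-category of all fibrewise rational diffeological spaces, unpointed and not necessarily connected.

Applying this to the fibrewise rationalization, every pointed connected diffeological space has a minimal model, unique up to isomorphism.

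Theorem A follows from a more general result. Call a connected space *locally nilpotent rational* if $\pi_1$ and all the groups $\pi_n\rtimes\pi_1$, $n\ge2$, are locally nilpotent and uniquely divisible. This class strictly contains the nilpotent rational spaces. For example, it allows $\pi_1=\mathbb Q$ acting on $\pi_2=\mathbb Q[t]$ by translation of $t$.

**Theorem B.** Let $K$ be any simplicial set, and let $E,E'$ be pro-minimal local systems on $K$.

1. Realization is a weak equivalence of Kan complexes from the algebraic mapping space $\mathbf M_K(E,E')$ to $\mathrm{Map}_K(\langle E\rangle,\langle E'\rangle)$.
2. A Kan fibration over $K$ is fibre homotopy equivalent to a realization if and only if its fibres are locally nilpotent rational.
3. A morphism whose realization is a weak equivalence is an isomorphism.
4. If $E$ is 1-connected then, forgetting differentials, $E\cong\Omega\otimes\Lambda_{\mathcal V}$. Here $\Omega$ denotes polynomial forms and $\mathcal V$ is the local system of homotopy groups of the fibres.

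For $K$ a point this extends [Ku, Theorem 1.1]. To my knowledge the locally nilpotent case is new even then.

The models of [GHT, Ku] depend only on the quasi-isomorphism type of Halperin's local system $\mathcal F(X)_\sigma=A_{PL}(\sigma^*X)$, where $X\to B\pi_1X$ is the first Postnikov fibration. No invariant of that kind can give Theorem A.

**Theorem C.** There are open subsets $M_0,M_1,\dots$ of $\mathbb R^7$, each homotopy equivalent to a finite 3-complex with fundamental group $\mathbb Z^2$, such that:

- their local systems $\mathcal F(M_k)$ on $B\mathbb Z^2$ are all quasi-isomorphic;
- their fibrewise rationalizations are pairwise not weakly equivalent.

## 2. Definitions

### Standard tools

We work over $\mathbb Q$, and CDGAs are non-negatively graded. Write $\Omega_m$ for the polynomial forms on $\Delta^m$, $\Omega_\sigma=\Omega_{\dim\sigma}$, and $A=A_{PL}$. Cocycles of degree $n$ are denoted $Z^n$. Besides basic simplicial homotopy theory [GJ], we use the following.

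**(T1)** [FHT, §10; Ha, Chapters 12–14]. For a local system $\mathcal W$ of vector spaces on $X$, let $A(X;\mathcal W)$ be the complex of compatible families in $\Omega_\sigma\otimes\mathcal W_\sigma$. Restriction to a simplicial subset is surjective. Integration $A(X;\mathcal W)\to C^*(X;\mathcal W)$ is a natural quasi-isomorphism. For a vector space $W$, the simplicial set $\Omega^n_\bullet\otimes W$ is contractible, and $Z^n(\Omega_\bullet\otimes W)$ is a $K(W,n)$, naturally in $W$.

**(T2)** [BG, §§8–10]. For a minimal Sullivan algebra $\Lambda$ of finite type, $X=\mathrm{Hom}(\Lambda,\Omega_\bullet)$ is nilpotent and $\Lambda\to A(X)$ is a quasi-isomorphism.

**(T3)** (Malcev; see [St]). The Baker–Campbell–Hausdorff formula gives an equivalence $\exp$ from locally nilpotent Lie algebras to uniquely divisible locally nilpotent groups.

Call a module $W$ over such a Lie algebra $\mathfrak g$ *locally nilpotent* if $W\rtimes\mathfrak g$ is. Equivalently, over each finite-dimensional subalgebra, $W$ is a union of finite-dimensional nilpotent submodules. Applying (T3) to split extensions shows that exponentiation identifies these modules with the $\exp\mathfrak g$-modules $W$ for which $W\rtimes\exp\mathfrak g$ is locally nilpotent and uniquely divisible.

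**(T4)** [GJ, VI.5]. Let $Y$ be connected, with $\pi_1Y=G$ and $\pi_nY=W$, $n\ge2$. Then $P_nY\to P_{n-1}Y$ is the homotopy pullback of the zero section $BG\to K(W,n+1)_{hG}$ along a map over $BG$.

**(T5)** [Ki1, Theorem 1.4; Ki2, Theorem 1.5]. The functors $|\ |_D$ and $S^D$ form a Quillen equivalence between simplicial sets and diffeological spaces. The smooth homotopy groups of $M$ are those of $S^D(M)$. The pointed version also holds [Ku, §2.2].

By (T5), we may work with simplicial sets throughout.

### Pro-minimal algebras

A pro-algebra is an inverse system of algebras over a directed set, with
$$\mathrm{Hom}(\{P_i\},\{P'_j\})=\lim_j\operatorname*{colim}_i\mathrm{Hom}(P_i,P'_j).$$
For a vector space $W$, put $P\hat\otimes W=\lim_i(P_i\otimes W)$, formed degreewise.

**Definition 2.1.** Let $V=\bigoplus_{n\ge1}V_n$ be a graded vector space. A *pro-minimal algebra* on $V$ is a system $\Lambda_V=\{\Lambda_U\}$ of minimal Sullivan algebras $\Lambda_U=(\wedge U^*,d)$, with differentials compatible with restriction. Here $U$ runs through a cofinal family of the finite type graded subspaces of $V$. These $U$ are called *admissible*.

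If $V$ has finite type, this is an ordinary minimal Sullivan algebra.

Let $\xi_n\in\Lambda_V^n\hat\otimes V_n$ be the element whose $U$-component is the inclusion $U_n\to V_n$, viewed in $U_n^*\otimes V_n$. Since $d$ is decomposable, it has the form
$$d\xi_1+\tfrac12[\xi_1,\xi_1]=0,\qquad d\xi_n+\xi_1\cdot\xi_n=\kappa_n(\xi_1,\dots,\xi_{n-1})\quad(n\ge2),\tag{1}$$
with $\kappa_n\in\Lambda^{n+1}_{V_{<n}}\hat\otimes V_n$. For a $V_1$-module $W$, put
$$\mathrm{CE}(V;W)=(\Lambda_V\hat\otimes W,\ d+\xi_1\cdot).$$
The equation $d^2=0$ says that $V_1$ is a Lie algebra, that $V_n$ is a $V_1$-module, and that $\kappa_n$ is a cocycle in $\mathrm{CE}(V_{<n};V_n)$. Sullivan's nilpotence condition says that $V_1$ and the modules $V_n$ are locally nilpotent.

Conversely, such data, chosen successively, define a pro-minimal algebra. Indeed, for admissible $U\subset V_{<n}$, the $U$-component of $\kappa_n$ has coefficients in a finite-dimensional subspace of $V_n$. Any finite-dimensional $U_1$-submodule containing that subspace can serve as $U_n$.

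For a pro-algebra $P$, morphisms of graded pro-algebras $\Lambda_V\to P$ correspond to sequences
$$x=(x_n)\in\prod_nP^n\hat\otimes V_n.$$
Morphisms of pro-CDGAs correspond to the sequences that solve (1). For ordinary $P$ this holds because $x$ has coefficients in some admissible $U$. The general case follows by taking limits.

Put $S_r=\operatorname{colim}_U(\Lambda^r_U)^*$. For every CDGA $R$,
$$(R\otimes\Lambda_V)^q\hat\otimes W=\bigoplus_{p+r=q}\mathrm{Hom}(S_r,R^p\otimes W).\tag{2}$$
With the differential $d$, or $d+\xi_1\cdot$ when $W$ is a $V_1$-module, this is a first quadrant double complex. Since $\mathrm{Hom}(S_r,-\otimes W)$ is exact, we obtain:

**(∗)** As a functor of $R$, the complex (2) preserves finite limits, surjections and quasi-isomorphisms.

Define
$$\mathbf M(V,V')_m=\mathrm{Hom}(\Lambda_{V'},\Omega_m\otimes\Lambda_V).$$
Equivalently, these are the morphisms $\Omega_m\otimes\Lambda_{V'}\to\Omega_m\otimes\Lambda_V$ of pro-$\Omega_m$-CDGAs. Thus we have a simplicial category. The *realization* is
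$$\langle V\rangle=\mathbf M(0,V)=\bigcup_U\langle U\rangle .$$
It has a single vertex. Composition gives a map $\rho:\mathbf M(V,V')\to\mathrm{Map}(\langle V\rangle,\langle V'\rangle)$.

### Local systems

**Definition 2.2.** A *pro-minimal local system* $E$ on $K$ consists of:

- for each simplex $\sigma$, a pro-$\Omega_\sigma$-CDGA $E_\sigma$ isomorphic to some $\Omega_\sigma\otimes\Lambda_V$;
- for each simplicial operator $\alpha$, an isomorphism $\Omega_{\alpha^*\sigma}\otimes_{\Omega_\sigma}E_\sigma\cong E_{\alpha^*\sigma}$, compatible with composition.

Morphisms are compatible families of morphisms.

Let $\mathcal H(E,E')\to K$ have as simplices the pairs $(\sigma,\ \phi:E'_\sigma\to E_\sigma)$. Its pullback to an $m$-simplex is isomorphic to $\Delta^m\times\mathbf M(V,V')$. Define $\mathbf M_K(E,E')$ to be its simplicial set of sections. The vertices are the morphisms $E'\to E$. The realization is $\langle E\rangle=\mathcal H(\Omega,E)$, which is the formula used in [GHT, Ku].

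## 3. The theory over a point

### The first Postnikov stage

For a locally nilpotent Lie algebra $\mathfrak g$, put $G=\exp\mathfrak g$ and $\mathcal G_m=\exp(\Omega^0_m\otimes\mathfrak g)$. By (T1), the simplicial group $\mathcal G$ is contractible. For every locally nilpotent module $W$, the group $\mathcal G_m$ acts $\Omega_m$-linearly on $\Omega_m\otimes W$.

**Lemma 3.1.** The $m$-simplices of $\mathbf M(V,\mathfrak g)$ are the elements
$$x=g^{-1}dg+\mathrm{Ad}_{g^{-1}}f(\xi_1),\qquad g\in\mathcal G_m,\quad f\in\mathrm{Hom}_{\rm Lie}(V_1,\mathfrak g).$$
The pair $(g,f)$ is unique up to $(g,f)\mapsto(cg,\mathrm{Ad}_cf)$ with $c\in G$.

*Proof.* By (2), $x=a+b$ with $a\in\Omega^1_m\otimes\mathfrak g$ and $b\in\mathrm{Hom}(V_1,\Omega_m^0\otimes\mathfrak g)$. If $x$ solves (1), then $a$ is a flat connection with values in a finite-dimensional nilpotent subalgebra. Parallel transport from a vertex is a finite sum of iterated integrals, so it is polynomial with rational coefficients. Hence $a=g^{-1}dg$ for some $g\in\mathcal G_m$, unique up to a constant on the left.

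Gauge transformations preserve the equation $dx+\frac12[x,x]=0$, so we may assume $a=0$. The equation then says exactly that $b$ is constant on $\Delta^m$ and preserves brackets. ∎

Consequently
$$\mathbf M(V,\mathfrak g)=G\backslash\big(\mathcal G\times\mathrm{Hom}_{\rm Lie}(V_1,\mathfrak g)\big),\qquad\langle\mathfrak g\rangle=G\backslash\mathcal G=K(G,1).\tag{3}$$
Both are Kan complexes, and the first is a covering of the second.

Let $W$ be a locally nilpotent $V_1$-module. For $x\in\langle V\rangle_m$, write $x_1=g^{-1}dg$ and put
$$\mathcal W_x=\ker(d+x_1\cdot)=g^{-1}W\subset\Omega^0_m\otimes W.$$
This is the local system associated with the $\exp V_1$-module $W$. We have $(\Omega_m\otimes\mathcal W_x,d)=(\Omega_m\otimes W,d+x_1\cdot)$. Evaluation at all simplices $x$ therefore defines a cochain map
$$e:\mathrm{CE}(V;W)\to A(\langle V\rangle;\mathcal W).$$

### The higher stages

**Lemma 3.2.** For $n\ge2$, the map $\mathbf M(V,V'_{\le n})\to\mathbf M(V,V'_{<n})$ is a Kan fibration. Hence $\mathbf M(V,V')=\lim_n\mathbf M(V,V'_{\le n})$ is a Kan complex.

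*Proof.* Let $y$ be an $m$-simplex of the base. For $T\subset\Delta^m$, put
$$C(T)=(A(T)\otimes\Lambda_V)\hat\otimes V'_n,\qquad d_y=d+y_1\cdot .$$
By (∗), lifts of $y$ over $T$ are the solutions $w\in C(T)^n$ of $d_yw=\kappa'_n(y)$. The right side is a $d_y$-cocycle.

Lemma 3.1 gives $d_y=g^{-1}(d+f(\xi_1)\cdot)g$. So, by (∗), $C(\Delta^m)\to C(T)$ is a surjective quasi-isomorphism when $T$ is a horn.

Given a solution on the horn, extend it arbitrarily to $w'\in C(\Delta^m)^n$. Then $\kappa'_n(y)-d_yw'$ is a cocycle in the acyclic kernel, so it equals $d_yw''$ for some $w''$ in the kernel. The sum $w'+w''$ is the required lift. ∎

The fibre of $\langle V_{\le n}\rangle\to\langle V_{<n}\rangle$ is $Z^n(\Omega_\bullet\otimes V_n)=K(V_n,n)$. Over a simplex $x$, the lifts form a torsor under the closed $n$-forms with values in $(\mathcal V_n)_x$. Thus these spaces form a Postnikov tower, and
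$$\pi_1\langle V\rangle=\exp V_1,\qquad\pi_n\langle V\rangle=V_n\quad(n\ge2),\tag{4}$$
with the exponentiated action. By (T3), $\langle V\rangle$ is locally nilpotent rational.

**Lemma 3.3.** Let $\phi\in\mathbf M(V,V')_m$. If its value at one vertex realizes to a weak equivalence, then $\phi$ is an isomorphism of pro-$\Omega_m$-CDGAs.

*Proof.* For degree reasons,
$$\phi_n=\ell_n(\xi_n)+p_n,\qquad\ell_n\in\mathrm{Hom}(V_n,\Omega^0_m\otimes V'_n),\quad p_n\in(\Omega_m\otimes\Lambda_{V_{<n}})^n\hat\otimes V'_n.\tag{5}$$
Write $p_1=g^{-1}dg$, with $g=1$ at the given vertex.

In the $n$th equation (1) for $\phi$, take the terms of form degree one that contain $\xi_n$. By minimality they give $d\ell_n+p_1\cdot\ell_n=0$, with the adjoint action when $n=1$. Hence $\ell_n=g^{-1}\ell_n^0$, where $\ell^0_n:V_n\to V'_n$ is the value at the vertex.

At that vertex, $\phi$ induces $\exp\ell_1^0$ on $\pi_1$, and $\ell_n^0$ on the Postnikov fibre $Z^n(\Omega_\bullet\otimes V_n)$. So every $\ell^0_n$ is bijective.

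For a graded commutative $\Omega_m$-algebra $R$, the map $\prod R^n\otimes V_n\to\prod R^n\otimes V'_n$ induced by $\phi$ is
$$x\mapsto\big(g^{-1}\ell^0_nx_n+p_n(x_1,\dots,x_{n-1})\big)_n.$$
It is bijective by recursion on $n$. By the Yoneda lemma, $\phi$ is an isomorphism of graded pro-algebras.

Its inverse corresponds to a sequence that $\phi$ sends to $\xi$. Since $\phi$ commutes with $d$ and is injective on completed tensor products, that sequence solves (1). So the inverse is a morphism of pro-CDGAs. ∎

### Cohomology

The following comparison holds in any dimension because the coefficients $W$ are placed inside the inverse limit.

**Proposition 3.4.** For every pro-minimal algebra $\Lambda_V$ and every locally nilpotent $V_1$-module $W$, the map $e$ is a quasi-isomorphism.

*Proof.* By (T1), we may compose $e$ with integration and use simplicial cochains.

*Step 1: $V$ has finite type and $W$ is finite-dimensional.* The module $W$ has a finite filtration with trivial one-dimensional quotients. Apply (T2) and the five lemma.

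*Step 2: $V$ has finite type and $W$ is arbitrary.* Put $X=\langle V\rangle$ and $G=\pi_1X$. Call a $G$-module *ind-unipotent* if it is a union of finite-dimensional unipotent submodules. The functor $\mathrm{CE}(V;-)=\Lambda_V\otimes-$ commutes with filtered colimits. By Step 1, it suffices to show that $H^*(X;-)$ commutes with filtered colimits of ind-unipotent modules.

First consider the group $\mathbb Q$, written multiplicatively. For an element $s$ and $r\ge1$, the operator $1+s+\dots+s^{r-1}$ is invertible on an ind-unipotent module $W$. So restriction from the cyclic group generated by $s$ to that generated by $s^r$ is an isomorphism on $H^*(-;W)$. The Milnor sequence for $\mathbb Q=\bigcup_k\frac1{k!}\mathbb Z$ gives
$$H^*(\mathbb Q;W)\cong H^*(\mathbb Z;W).$$
The right side consists of the kernel and cokernel of $t-1$, where $t$ generates $\mathbb Z$. These commute with filtered colimits.

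The group $G$ has a finite central series with quotients $\mathbb Q$. For a central subgroup $\mathbb Q\subset G$, the kernel and cokernel above are ind-unipotent $G/\mathbb Q$-modules. Induction with the Hochschild–Serre spectral sequence shows that $H^*(G;-)$ commutes with filtered colimits of ind-unipotent modules.

Finally, each $H^q(\widetilde X;\mathbb Q)$ is finite-dimensional, by (4). It is unipotent because $X$ is nilpotent [HMR, II.2]. The spectral sequence
$$H^p\big(G;H^q(\widetilde X;\mathbb Q)\otimes W\big)\Rightarrow H^{p+q}(X;\mathcal W)$$
now gives the claim for $X$.

*Step 3: the general case.* Our map is the inverse limit, over admissible $U$, of the maps
$$\mathrm{CE}(U;W)\to C^*(\langle U\rangle;\mathcal W).$$
These are quasi-isomorphisms by Step 2.

In degree $q$, both inverse systems have the form $\mathrm{Hom}(N_U,W)$ for a direct system $N_U$ of vector spaces. On the left, $N_U=(\Lambda_U^q)^*$. On the right, $N_U=C_q(\langle U\rangle;\mathbb Q)$, after trivializing $\mathcal W$ on each simplex by its first vertex.

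The standard complex computing $\lim^j\mathrm{Hom}(N_U,W)$ is obtained by applying the exact functor $\mathrm{Hom}(-,W)$ to the complex computing the derived colimits of $N_U$. Directed colimits are exact, so $\lim^j=0$ for $j>0$. A quasi-isomorphism between bounded-below complexes of $\lim$-acyclic systems induces a quasi-isomorphism on limits. ∎

### The equivalence

**Proposition 3.5.** The map $\rho:\mathbf M(V,V')\to\mathrm{Map}(\langle V\rangle,\langle V'\rangle)$ is a weak equivalence.

*Proof.* Put $X=\langle V\rangle$. Both sides are limits of towers of Kan fibrations, so it suffices to treat $V'_{\le n}$, by induction on $n$.

For $n=1$, evaluation at the vertex of $X$ makes both sides Kan fibrations over $\langle V'_1\rangle$. By (3), the map on fibres is, up to weak equivalence,
$$\exp:\mathrm{Hom}_{\rm Lie}(V_1,V_1')\to\mathrm{Hom}(\exp V_1,\exp V_1').$$
It is bijective by (T3).

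Let $n\ge2$. By Lemma 3.2 and induction, it suffices to compare the fibres over a vertex $y\in\mathbf M(V,V'_{<n})$ and over $\rho(y)$. Through $y_1$, the space $W=V'_n$ becomes a locally nilpotent $V_1$-module. Evaluation gives a map of simplicial cochain complexes
$$C_m=\big((\Omega_m\otimes\Lambda_V)\hat\otimes W,\ d+\xi_1\cdot\big)\longrightarrow D_m=A(\Delta^m\times X;\mathcal W).$$
The maps $C_0\to C_m$ and $D_0\to D_m$ are quasi-isomorphisms by (∗) and (T1). So each $C_m\to D_m$ is one, by Proposition 3.4.

The two fibres are the simplicial sets of primitives of $\kappa'_n(y)$ in $C^n_\bullet$ and of $e\kappa'_n(y)$ in $D^n_\bullet$. They are therefore both empty or both nonempty. In the latter case, translation by a primitive in $C_0^n$ identifies the map between them with $Z^nC_\bullet\to Z^nD_\bullet$.

The simplicial vector spaces $C^q_\bullet$ and $D^q_\bullet$ are contractible, since maps into them extend from $\partial\Delta^m$ to $\Delta^m$ by (∗) and (T1). We have $Z^0=H^0$ and exact sequences
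$$0\to Z^qC\to C^q\to dC^q\to0,\qquad0\to dC^q\to Z^{q+1}C\to H^{q+1}C\to0,$$
and likewise for $D$. Induction on $q$ with the five lemma shows that every $Z^qC_\bullet\to Z^qD_\bullet$ is a weak equivalence. ∎

**Proposition 3.6.** Every locally nilpotent rational Kan complex $Y$ is weakly equivalent to some $\langle V\rangle$.

*Proof.* By (T3), $G=\pi_1Y$ equals $\exp V_1$ for a locally nilpotent Lie algebra $V_1$, and each $V_n=\pi_nY$ is a locally nilpotent $V_1$-module. By (3), there is a first Postnikov section $Y\to\langle V_1\rangle$.

Suppose that an $(n-1)$st Postnikov section $h:Y\to X=\langle V_{<n}\rangle$ has been constructed. Put $W=V_n$ and consider
$$d:\ L=G\backslash\big(\mathcal G\times(\Omega^n_\bullet\otimes W)\big)\longrightarrow L'=G\backslash\big(\mathcal G\times Z^{n+1}(\Omega_\bullet\otimes W)\big).$$
By (T1), this is a Kan fibration modelling the zero section in (T4). So there is a map $k:X\to L'$ over $\langle V_1\rangle$ such that $h$ lifts to an $n$th Postnikov section $Y\to k^*L$.

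Such a map $k$ is exactly a closed form in $A^{n+1}(X;\mathcal W)$. Cohomologous forms give isomorphic pullbacks over $X$, by translation. By Proposition 3.4, we may thus assume that $k=e(\kappa_n)$ for a cocycle $\kappa_n\in\mathrm{CE}(V_{<n};W)$.

Use $\kappa_n$ in (1). Then $k^*L=\langle V_{\le n}\rangle$. Continuing and passing to the limit gives a weak equivalence $Y\to\langle V\rangle$. ∎

## 4. Proof of Theorem B

We may assume that $K$ is connected. A simplicial fibre bundle with Kan fibre is a Kan fibration. By Lemma 3.2, this applies to $\mathcal H(E,E')$ and to $\langle E\rangle$.

**(1)** Let $\mathcal H^{\rm top}(E,E')\to K$ be the bundle whose simplices over $\sigma:\Delta^m\to K$ are the maps $\sigma^*\langle E\rangle\to\sigma^*\langle E'\rangle$ over $\Delta^m$. Its space of sections is $\mathrm{Map}_K(\langle E\rangle,\langle E'\rangle)$. Realization gives a map
$$\mathcal H(E,E')\to\mathcal H^{\rm top}(E,E')\tag{6}$$
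of Kan fibrations, which is $\rho$ on fibres. By Proposition 3.5 it is a fibre homotopy equivalence. So it induces an equivalence on spaces of sections.

**(3)** A weak equivalence of Kan fibrations over $K$ is one on each fibre. Apply Lemma 3.3 on every simplex.

**(2)** Necessity follows from (4) of §3. For sufficiency we use the classical method of reducing a structure group.

Let $X\to K$ be a Kan fibration with locally nilpotent rational fibres. By Proposition 3.6, they are equivalent to some $F=\langle V\rangle$. Let $\Gamma\subset\mathbf M(V,V)$ be the simplicial group of invertible simplices. By Lemma 3.3, it is the full preimage of the union of components $\mathrm{hAut}(F)\subset\mathrm{Map}(F,F)$. So $\Gamma\to\mathrm{hAut}(F)$ is a weak equivalence, by Proposition 3.5.

Let $Q\to K$ have as simplices over $\sigma$ the fibrewise weak equivalences $\Delta^m\times F\to\sigma^*X$. It is a union of components of $\mathrm{Map}(F,X)\times_{\mathrm{Map}(F,K)}K$, and hence a Kan fibration over $K$. The group $\Gamma$ acts on it by precomposition. Each orbit map from $\Gamma$ to a fibre is a weak equivalence.

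It follows that $(Q\times E\Gamma)/\Gamma\to K$ has contractible fibres. It is a Kan fibration, because a horn in the quotient lifts to $Q\times E\Gamma$ and can be filled there. Hence it has a section.

Pull back the principal bundle $Q\times E\Gamma\to(Q\times E\Gamma)/\Gamma$ along this section. We obtain a principal $\Gamma$-bundle $P\to K$ with an equivariant map $P\to Q$ over $K$. Evaluation gives a fibrewise weak equivalence $P\times_\Gamma F\to X$.

Choose a lift to $P$ of each simplex of $K$. The resulting transition elements of $\Gamma$ make the algebras $\Omega_\sigma\otimes\Lambda_V$ into a pro-minimal local system $E$. By construction, $\langle E\rangle=P\times_\Gamma F$.

**(4)** Suppose that $V_1=0$. Let $\Gamma^\sharp$ consist of the graded endomorphisms of the form (5) with constant $\ell_n\in GL(V_n)$ and arbitrary $p_n$. The proof of Lemma 3.3 shows that $\Gamma^\sharp$ is a simplicial group containing $\Gamma$.

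Put $GL(V)=\prod_nGL(V_n)$. Then
$$\Gamma^\sharp/GL(V)\cong\prod_n(\Omega_\bullet\otimes\Lambda_{V_{<n}})^n\hat\otimes V_n ,$$
which is a contractible Kan complex by (∗).

The trivializations of $E$ form a principal $\Gamma$-bundle. Its extension to $\Gamma^\sharp$ therefore reduces to the discrete group $GL(V)$. This gives $E\cong\Omega\otimes\Lambda_{\mathcal V}$ as graded pro-algebras. The local system $\mathcal V$ is induced by $\phi\mapsto(\ell_n)$, which is the action on the homotopy groups of the fibre. ∎

## 5. Proof of Theorem A

We first check that the algebraic homotopy relation agrees with the simplicial one.

**Lemma 5.1.** Let $E'$ be 1-connected. Two morphisms $E'\to E$ lie in the same component of $\mathbf M_K(E,E')$ if and only if they are the two ends of a morphism $E'\to E\otimes\Omega_1$.

*Proof.* The functor $R\mapsto\mathrm{Hom}(\Lambda_{V'},R\otimes\Lambda_V)$ preserves finite limits. It takes surjective quasi-isomorphisms to surjections: use (∗) to lift solutions of $dx_n=\kappa'_n(x_{<n})$ one at a time, as in Lemma 3.2.

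For $T\subset\Delta^m$ and $J\subset\Delta^1$, the map
$$\Omega_m\otimes\Omega_1\to(A(T)\otimes\Omega_1)\times_{A(T)\otimes A(J)}(\Omega_m\otimes A(J))$$
is surjective, with kernel $A(\Delta^m,T)\otimes A(\Delta^1,J)$. The kernel is acyclic if $T$ is a horn or $J$ is a vertex.

Write $\mathcal H=\mathcal H(E,E')$. Let $\mathcal H^I\to K$ be the bundle of morphisms $E'_\sigma\to E_\sigma\otimes\Omega_1$. Taking $T$ a horn and $J=\partial\Delta^1$ shows that $\mathcal H^I\to\mathcal H\times_K\mathcal H$ is a Kan fibration. Taking $T=\partial\Delta^m$ and $J$ a vertex shows that each projection $\mathcal H^I\to\mathcal H$ is a trivial fibration.

With the constant homotopies, $\mathcal H^I$ is thus a path object for $\mathcal H$ over $K$. So two sections of $\mathcal H$ are homotopic exactly when they lift jointly to $\mathcal H^I$. ∎

**The pointed equivalence.** Let $(\pi,E)$ and $(\pi',E')$ be objects of $\widehat{\mathcal M}$, with realizations $X$ and $X'$. These are one-vertex fibrewise rational Kan complexes with fundamental groups $\pi$ and $\pi'$. Consider the Kan fibration
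$$\mathrm{Map}_*(X,X')\to\mathrm{Map}_*(X,B\pi')\simeq\mathrm{Hom}(\pi,\pi').$$
Its fibre over $u$ is also the fibre of the evaluation map $\mathrm{Map}_{B\pi}(X,u^*X')\to\langle V'\rangle$. Since $\langle V'\rangle$ is simply connected, Theorem B(1) gives
$$[X,X']_*\cong\coprod_u\pi_0\mathrm{Map}_{B\pi}(X,u^*X')\cong\coprod_u\pi_0\mathbf M_{B\pi}(E,u^*E').$$
By Lemma 5.1, the last set is the set of morphisms in $\mathrm{Ho}(\widehat{\mathcal M})$. So realization is fully faithful.

It is essentially surjective by Theorem B(2), applied to the first Postnikov fibration. For a homotopy equivalence $(u,\phi)$, the homomorphism $u$ is bijective, and then $\phi$ is invertible by Theorem B(3). Now apply (T5).

**Objects of finite type.** When $V$ has finite type, all our pro-algebras are ordinary algebras. Local triviality implies that $E$ is extendable and has locally constant cohomology. By Theorem B(4), it has the form $\Omega\otimes_{\Omega^0}\wedge Y$ with $Y=\Omega^0\otimes\mathcal V^*$. So it is a minimal local system in the sense of [GHT, Ku].

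Conversely, let $E$ be one of their minimal local systems of finite type, with representative Sullivan algebra $\Lambda$. Restriction $E_\sigma\to\Lambda$ to a vertex is a surjective quasi-isomorphism, so it has a CDGA section. This gives a quasi-isomorphism $\Omega\otimes\Lambda\to\sigma^*E$ of minimal local systems on the simplex. By uniqueness of minimal models [GHT, Theorem 3.12], the two are isomorphic. So $E$ satisfies Definition 2.2.

Morphisms, homotopies and realization are defined by the same formulas in both settings. This completes part (1).

**The $\infty$-categorical equivalence.** Take as objects the pairs $(K,E)$, where $K$ is the nerve of a groupoid and $E$ is 1-connected. An $m$-simplex of maps $(K,E)\to(K',E')$ is a pair
$$u:\Delta^m\times K\to K',\qquad\phi:u^*E'\to\mathrm{pr}_K^*E.$$
Composition is defined by pullback, and realization is a simplicial functor.

This mapping space is the space of sections of the Kan fibration
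$$\mathcal H(\mathrm{pr}_1^*E,\mathrm{pr}_2^*E')\to K\times K'\to K.$$
By (6), realization maps it by a weak equivalence to
$$\mathrm{Map}(X,X')\times_{\mathrm{Map}(X,K')}\mathrm{Map}(K,K'),$$
where $X=\langle E\rangle$ and $X'=\langle E'\rangle$.

The map $X\to K$ has simply connected fibres and $K'$ is a 1-type. So $\mathrm{Map}(K,K')\to\mathrm{Map}(X,K')$ is a weak equivalence. Its pullback along the Kan fibration $\mathrm{Map}(X,X')\to\mathrm{Map}(X,K')$ is one too. Thus realization is a weak equivalence on mapping spaces.

Finally, a fibrewise rational Kan complex maps to the nerve of its fundamental groupoid with simply connected rational homotopy fibres. Theorem B(2) gives essential surjectivity, and (T5) finishes the proof. ∎

## 6. Proof of Theorem C

Let $\pi=\mathbb Z^2$, so that $\mathbb Q\pi=\mathbb Q[x^{\pm1},y^{\pm1}]$. Put
$$f=y^2-x^3+2,\qquad R=\mathbb Q\pi/(f),\qquad I_k=(x-3,\,y-5)^k\subset R\quad(k\ge0).$$

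**Lemma 6.1.** The $\pi$-modules $I_k$ are pairwise non-isomorphic, even after twisting by automorphisms of $\pi$. Their duals $I_k^*=\mathrm{Hom}_{\mathbb Q}(I_k,\mathbb Q)$ are all isomorphic.

*Proof.* The ring $R_0=\mathbb Q[x,y]/(f)$ is a Dedekind domain. Its class group is the group of rational points of the elliptic curve $y^2=x^3-2$. The point $(3,5)$ has infinite order by the Nagell–Lutz theorem, since its double has $x$-coordinate $129/100$.

The elements $x$ and $y$ are prime in $R_0$, because $y^2+2$ and $x^3-2$ are irreducible. Inverting them does not change the class group. So the $I_k$ are pairwise non-isomorphic.

Suppose that $\theta^*I_k\cong I_l$ with $\theta\in GL_2(\mathbb Z)$. Then $\theta$ preserves the annihilator $(f)$. Hence it preserves, up to translation, the Newton triangle with vertices $(0,0),(3,0),(0,2)$. The edges have distinct lattice lengths $3,2,1$, so the resulting affine map fixes every vertex. Therefore $\theta=1$ and $k=l$.

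Now let $I$ be any nonzero ideal of $R$. The functor $\mathrm{Hom}_R(-,I^*)=(-\otimes_RI)^*$ is exact, so $I^*$ is injective. By Matlis's structure theorem [Ma], it is a direct sum of copies of the fraction field and of the injective hulls of the residue fields $R/\mathfrak p$.

The multiplicity at $\mathfrak p$ is the $R/\mathfrak p$-dimension of $\mathrm{Hom}_R(R/\mathfrak p,I^*)=(I/\mathfrak pI)^*$. This is $1$, since $R/\mathfrak p$ is finite-dimensional over $\mathbb Q$. The multiplicity of the fraction field is the rank of $I^*$. This equals the rank of $R^*$, because the surjection $R^*\to I^*$ has the torsion kernel $(R/I)^*$. Hence $I^*\cong R^*$. ∎

**The spaces.** The module $I_k$ is projective over $R$, so it has projective dimension one over $\mathbb Q\pi$. Finitely generated projective $\mathbb Q\pi$-modules are stably free. Hence there is a resolution
$$0\to(\mathbb Q\pi)^r\to(\mathbb Q\pi)^s\to I_k\to0.$$
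After clearing denominators, its matrix has entries in $\mathbb Z\pi$.

Build a pointed $\pi$-complex $N_k$ from a fixed vertex, $s$ free orbits of 1-cells and $r$ free orbits of 2-cells, with this boundary matrix. Its reduced rational homology is $I_k$, concentrated in degree 1.

Let $Y_k=(\Sigma N_k\times\mathbb R^2)/\pi$ be the Borel construction of its reduced suspension. It is obtained from the 2-torus by attaching finitely many thickened cells $D^j\times\mathbb R^2$, with $j=2,3$. So it has the homotopy type of a finite 3-dimensional simplicial complex. Embed that complex in $\mathbb R^7$ and let $M_k$ be an open regular neighbourhood. The smooth and ordinary singular complexes of $M_k$ are weakly equivalent [Ki2].

We have $\pi_1M_k=\pi$ and, by the Hurewicz theorem, $\pi_2M_k\otimes\mathbb Q\cong I_k$. By Lemma 6.1, the fibrewise rationalizations are pairwise inequivalent.

**The local systems.** Replace $N_k$ by its singular complex, and let $\bar A(N_k)$ be the forms vanishing at the base point. The rule $\omega\mapsto\omega\wedge dt$ defines a $\pi$-equivariant map
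$$\mathbb Q\oplus\bar A(N_k)[-1]\longrightarrow A(\Sigma N_k).$$
Give the source the square-zero multiplication. The map is then multiplicative, because $dt\wedge dt=0$. It is a quasi-isomorphism by the suspension isomorphism.

The complex $\bar A(N_k)$ has cohomology $I_k^*$, concentrated in degree 1. Canonical truncation connects it to its cohomology by equivariant quasi-isomorphisms. Hence there is a zigzag of equivariant CDGA quasi-isomorphisms
$$A(\Sigma N_k)\ \simeq\ \mathbb Q\oplus I_k^*[-2]\ \cong\ \mathbb Q\oplus R^*[-2].\tag{7}$$

A CDGA $C$ with a $\pi$-action defines a locally constant system $\underline C$ on $B\pi$. The system $\Omega\otimes\underline C$ is extendable and has locally constant cohomology, so it is an $A$-algebra in the sense of [GHT, Ku]. This construction preserves quasi-isomorphisms.

Over an $m$-simplex of $B\pi$, the simplicial Borel construction $(\Sigma N_k)_{h\pi}$ pulls back to $\Delta^m\times\Sigma N_k$. The product maps $\Omega_m\otimes A(\Sigma N_k)\to A(\Delta^m\times\Sigma N_k)$ give the first quasi-isomorphism in
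$$\Omega\otimes\underline{A(\Sigma N_k)}\ \xrightarrow{\ \simeq\ }\ \mathcal F\big((\Sigma N_k)_{h\pi}\big)\ \xleftarrow{\ \simeq\ }\ \mathcal F(M_k).$$
The second is induced by a weak equivalence $(\Sigma N_k)_{h\pi}\to S^D(M_k)$ over $B\pi$.

By (7), every $\mathcal F(M_k)$ is quasi-isomorphic to $\Omega\otimes\underline{\mathbb Q\oplus R^*[-2]}$, which does not depend on $k$. ∎

## References

- [BG] A. K. Bousfield, V. K. A. M. Gugenheim, *On PL de Rham theory and rational homotopy type*, Mem. Amer. Math. Soc. 179 (1976).
- [BZ] A. Berglund, T. Zeman, *Algebraic models for classifying spaces of fibrations*, arXiv:2203.02462.
- [FFM] Y. Félix, M. Fuentes, A. Murillo, *A Lie characterization of the Bousfield–Kan $\mathbb Q$-completion and $\mathbb Q$-good spaces*, preprint (2024).
- [FHT] Y. Félix, S. Halperin, J.-C. Thomas, *Rational Homotopy Theory*, Springer, 2001.
- [Fr] *Free rational homotopy theory via curved Lie algebras and counital $C_\infty$-coalgebras*, arXiv:2612.11622.
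- [GHT] A. Gómez-Tato, S. Halperin, D. Tanré, *Rational homotopy theory for non-simply connected spaces*, Trans. Amer. Math. Soc. 352 (2000), 1493–1525.
- [GJ] P. Goerss, J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.
- [Go] M. Golasiński, *Rational homotopy type of nilpotent and complete spaces*, Rend. Circ. Mat. Palermo (2) Suppl. 21 (1989), 209–215.
- [Ha] S. Halperin, *Lectures on minimal models*, Mém. Soc. Math. France 9–10 (1983).
- [HMR] P. Hilton, G. Mislin, J. Roitberg, *Localization of Nilpotent Groups and Spaces*, North-Holland, 1975.
- [Ki1] H. Kihara, *Model category of diffeological spaces*, J. Homotopy Relat. Struct. 14 (2019), 51–90.
- [Ki2] H. Kihara, *Smooth homotopy of infinite-dimensional $C^\infty$-manifolds*, Mem. Amer. Math. Soc. 289 (2023).
- [Ku] K. Kuribayashi, *Local systems in diffeology*, arXiv:2108.13084.
- [Ma] E. Matlis, *Injective modules over Noetherian rings*, Pacific J. Math. 8 (1958), 511–528.
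- [MS] J. M. Moreno Fernández, B. Stonek, *Algebraic models for equivariant rational homotopy theory for discrete groups*, arXiv:2601.17345.
- [Q] D. Quillen, *Rational homotopy theory*, Ann. of Math. 90 (1969), 205–295.
- [RWZ] M. Rivera, F. Wierstra, M. Zeinalian, *The simplicial coalgebra of chains determines homotopy types rationally and one prime at a time*, arXiv:2006.05362.
- [St] I. N. Stewart, *An algebraic treatment of Mal'cev's theorems concerning nilpotent Lie groups and their Lie algebras*, Compositio Math. 22 (1970), 289–312.
- [U] H. M. Unsöld, *Topological minimal algebras and Sullivan–de Rham equivalence*, Astérisque 113–114 (1984).
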